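# A short proof of the Bakalov–Sullivan theorem on twisted logarithmic modules of lattice vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be any isometry of an integral lattice $Q$. Bakalov and Sullivan showed that the $\varphi$-twisted modules of the lattice vertex algebra $V_Q$ are the modules over a twisted Heisenberg algebra that carry a compatible action of a group $G_\varphi$. We derive both directions from one product formula, which rests on the symmetry $f(-s)^*=-f(s)$ of an elementary matrix function. All fields of the module are given explicitly, and locality and all $n$-th product identities follow together.

## 1. Introduction

**Known results.** For $\varphi$ of finite order, twisted vertex operators and modules were constructed in [KP, L, FLM]. The modules were classified by Dong [D] in a special case and by Bakalov and Kac [BK] in general. Bakalov and Sullivan [BS, Theorem 5.6] extended the reduction to group theory to arbitrary $\varphi$.

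I know of no other proof of their theorem. The general theories in [H, I] require the automorphism to be locally finite, which fails on $V_Q$ when $\varphi$ has infinite order. Milanov [M] proved a related locality statement for Milnor lattices, using the inversion formula for polylogarithms.

The proof in [BS] computes the commutators in the group by means of polygamma functions and zeta values. It proves locality by matching these commutators with the inversion formula for the Lerch transcendent. It then passes from the generating fields to all of $V_Q$, using the theory of local collections of logarithmic fields and a presentation of $V_Q$ by generators and relations.

**What is new.** We replace these steps by one identity, Proposition 2, with no restriction on $Q$ or $\varphi$.

- Locality becomes the symmetry of a kernel $K$, which is an integral of an elementary function. No inversion formula or group commutator enters.
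- One formula, (20), defines all fields, and the $n$-th product identities become Taylor's formula. No existence theorem or presentation of $V_Q$ is used.
- The same elementary function gives the differential equation needed in the other direction.

The factor $e^{K/2}$ below is a version of the operator $e^{\Delta_z}$ of [FLM, Chapter 9]; see also [Do]. Integral formulas for the scalar factors in products of vertex operators appear in [BM, M]. Section 5 follows the outline of [BK, BS], with shorter computations. No lemma of [BS] is used.

The definitions in [BS] cannot be read purely formally, and the proof there sums series and continues them analytically. Section 2 makes that reading precise, and we prove the theorem in that reading. The appendix explains why the conventions are needed.

## 2. The theorem

### Notation

Let $\mathfrak h=\mathbb C\otimes Q$, with its nondegenerate form $(\cdot|\cdot)$, and let $*$ denote the adjoint. The vertex superalgebra $V_Q$ is built from a bimultiplicative sign $\varepsilon$. The lift of $\varphi$ is $\varphi e^\lambda=\eta(\lambda)^{-1}e^{\varphi\lambda}$, and

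$$\varepsilon(\lambda,\mu)\varepsilon(\mu,\lambda)=(-1)^{(\lambda|\mu)+|\lambda|^2|\mu|^2},\qquad \eta(\lambda)\eta(\mu)\varepsilon(\lambda,\mu)=\eta(\lambda+\mu)\varepsilon(\varphi\lambda,\varphi\mu).\tag{1}$$

On $\mathfrak h$, write the Jordan decomposition as $\varphi=\sigma e^{-2\pi iN}$, so that $N^*=-N$. For $m\in\mathbb C$, let $\pi_m$ be the projection onto the eigenspace $\sigma=e^{-2\pi im}$. Then $\pi_m^*=\pi_{-m}$.

Order $\mathbb C$ lexicographically, by real part and then by imaginary part, and put $A=N+\sum_{0<m\le1}m\pi_m$. All these operators commute, and

$$e^{-2\pi iA}=\varphi,\qquad A^*=1-A\ \text{ on }\ker\pi_0,\qquad A=1+N\ \text{ on }\operatorname{im}\pi_0.\tag{2}$$

At level 1, the twisted Heisenberg algebra $\hat{\mathfrak h}_\varphi$ acts by modes $a_m=(\pi_ma)_m$, for $a\in\mathfrak h$ and $m\in\mathbb C$, with

$$[a_m,b_n]=\delta_{m,-n}\big((m+N)\pi_ma\,\big|\,b\big).\tag{3}$$

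We write $a_{(n)}$ for the modes acting on $V_Q$ itself. Put

$$\begin{gathered}P(\zeta)=\int_0^\zeta e^{-sN}\pi_0\,ds,\qquad R=P(2\pi i),\qquad \beta=\sum_{n\ge0}\Big(\frac1{n+1}-\frac1{n+A}\Big),\\ \theta_\lambda(\zeta)=\exp\,(P(\zeta)\lambda)_0,\qquad \kappa_\lambda(\zeta)=\tfrac12\big((P(\zeta)-\zeta)\lambda\,\big|\,\lambda\big),\qquad B_{\lambda,\mu}=e^{(\beta\lambda|\mu)}.\end{gathered}\tag{4}$$

In the notation of [BS], $A=\mathcal S'+\mathcal N$, $\beta=\Psi(A)+\gamma$ and $\kappa_\lambda(2\pi i)=2\pi ic_\lambda$.

### The group

The group $G$ consists of the elements $c\,U_\lambda\tau_\mu$ with $c\in\mathbb C^\times$ and $\lambda,\mu\in Q$, where $\tau_\mu$ depends only on $\pi_0\mu$. Scalars are central, and

$$U_\lambda U_\mu=\varepsilon(\lambda,\mu)B_{\lambda,\mu}^{-1}U_{\lambda+\mu},\quad \tau_\lambda U_\mu=e^{(R\lambda|\mu)}U_\mu\tau_\lambda,\quad \tau_\lambda\tau_\mu=e^{(NR\lambda|R\mu)/2}\tau_{\lambda+\mu}.\tag{5}$$

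The group $G_\varphi$ is the quotient of $G$ by the elements

$$g_\lambda=\eta(\lambda)e^{\kappa_\lambda(2\pi i)}U_{\varphi\lambda}^{-1}U_\lambda\tau_\lambda.\tag{6}$$

They form a central subgroup, as we check in Section 6.

An *$(\hat{\mathfrak h}_\varphi,G_\varphi)$-module of level 1* carries modes satisfying (3) and an action of $G$ in which scalars act as scalars, every $g_\lambda$ acts as $1$, and

$$[a_m,U_\lambda]=\delta_{m,0}(\pi_0a|\lambda)U_\lambda,\qquad [a_m,\tau_\lambda]=\delta_{m,0}(Na|R\lambda)\tau_\lambda.\tag{7}$$

As in [BS, (5.5)], $\tau_\lambda$ acts as the exponential $\theta_\lambda(2\pi i)$. Modules are superspaces, the modes are even, and $U_\lambda$ has parity $|\lambda|^2$.

### Twisted modules

Throughout, $z=e^\zeta$, $z_j=e^{\zeta_j}$ and $t=\zeta_1-\zeta_2$. Let $\mathcal D\subset\mathbb C^2$ be the domain $|\operatorname{Im}t|<2\pi$.

A *$\varphi$-twisted $V_Q$-module* is a superspace $M$ with an even linear map $v\mapsto Y(v,\zeta)$ from $V_Q$ to pairwise local fields on $M$, such that

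$$Y(\mathbf 1,\zeta)=1,\qquad Y(\varphi v,\zeta)=Y(v,\zeta+2\pi i),\qquad Y(v_{(n)}w,\zeta)=Y(v,\zeta)_{(n)}Y(w,\zeta).\tag{8}$$

Like [BS], we start from the description of twisted free bosons in [B, Theorem 6.3]. The currents are

$$Y(a,\zeta)=z^{-1}\sum_m\big(e^{-\zeta(m+N)}a\big)_m\qquad(a\in\mathfrak h),\tag{9}$$

their modes satisfy (3), and each vector is killed by all $a_m$ with $m\gg0$.

### The meaning of the infinite sums

**(C1) Restricted modules.** Each vector is killed by all $a_m$ with $m\gg0$, and by a power of each $a_m$ with $m>0$. The second condition is used tacitly in both directions in [BS], where positive modes are exponentiated. Proposition A in the appendix derives it from the formal identities of a twisted module.

By the algebraic Stone–von Neumann theorem [K1, §9.13], such a module has the form $M=F\otimes\Omega$. Here $\Omega$ is the joint kernel of the positive modes, and $F$ is the polynomial algebra on the negative modes of an eigenbasis of $\sigma$. Positive modes act on $F$ as derivatives, and zero modes act on $\Omega$.

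**(C2) Fields.** Sums in $\Omega$ are weak sums with respect to a fixed subspace $\Omega'\subset\Omega^*$ that separates points. Any such subspace is allowed. All operators on $\Omega$, including zero modes and group elements, are weakly continuous, meaning that their transposes preserve $\Omega'$. A power series $Z$ with operator coefficients is *entire* if every $\langle u',Zu\rangle$ is entire.

A *field* is a matrix, indexed by the monomials of $F$, whose entries are entire power series in $\zeta$. Its $(1,1)$ entry is called the *vacuum entry*.

**(C3) Locality.** Fields are multiplied as matrices. Two fields $X,X'$ are *local* if the following conditions hold.

- The sums defining $X(\zeta_1)X'(\zeta_2)$ and $X'(\zeta_2)X(\zeta_1)$ have entire terms. They converge absolutely and locally uniformly for $\operatorname{Re}t>0$ and $\operatorname{Re}t<0$, respectively.
- Up to the usual parity sign, they continue to the same meromorphic function on $\mathcal D$, which becomes holomorphic after multiplication by a fixed power of $z_1-z_2$.

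The $n$-th product is the coefficient of $(z_1-z_2)^{-n-1}$ in the expansion of this function at $\zeta_1=\zeta_2$.

**(C4) Exponentials.** In an $(\hat{\mathfrak h}_\varphi,G_\varphi)$-module, the exponentials of zero modes exist in the sense that the series $\theta_\lambda(\zeta_1)\theta_\mu(\zeta_2)$ are entire. For twisted modules we will prove this.

If the zero modes are diagonalizable, as in [BK], one takes $\Omega'=\Omega^*$, and both continuity and (C4) are automatic. For the spaces of holomorphic functions in [BS, §6], one takes the span of the evaluations of derivatives at points.

**Theorem** (Bakalov–Sullivan). *Every $\varphi$-twisted $V_Q$-module is naturally a restricted $(\hat{\mathfrak h}_\varphi,G_\varphi)$-module of level 1. Conversely, every restricted $(\hat{\mathfrak h}_\varphi,G_\varphi)$-module of level 1 extends to a $\varphi$-twisted $V_Q$-module.*

The proof also shows that the two constructions are inverse to each other.

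## 3. The product formula

### A symmetric kernel

The function

$$f(s)=\frac{e^{-sA}}{1-e^{-s}}+\frac12e^{-sN}\pi_0-\frac12\coth\frac s2\tag{10}$$

is holomorphic for $|\operatorname{Im}s|<2\pi$, because the poles at $0$ cancel. It satisfies

$$f(-s)^*=-f(s).\tag{11}$$

On $\ker\pi_0$, this follows from (2) and the identity $e^{s(1-A)}/(1-e^s)=-e^{-sA}/(1-e^{-s})$. On $\operatorname{im}\pi_0$, it follows from $f(s)=\frac12(e^{-sN}-1)\coth\frac s2$ and $N^*=-N$.

Therefore the kernel

$$K(\zeta_1,\zeta_2)=\int_0^tf(s)\,ds+\frac12\big(P(\zeta_1)+P(\zeta_2)^*-\zeta_1-\zeta_2\big)\tag{12}$$

is holomorphic on $\mathcal D$ and symmetric: $K(\zeta_2,\zeta_1)^*=K(\zeta_1,\zeta_2)$.

**Lemma 1.** *Let $C(t)=-\sum_{n\ge0}(n+A)^{-1}e^{-t(n+A)}$. On the part of $\mathcal D$ where $\operatorname{Re}t>0$,*

$$C(t)+P(\zeta_1)+\tfrac12P(\zeta_2)^*NP(\zeta_1)=\beta+\log(z_1-z_2)+K(\zeta_1,\zeta_2),\tag{13}$$

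*where $\log(z_1-z_2)=\zeta_1+\log(1-e^{-t})$.*

*Proof.* We have

$$C(t)-\log(1-e^{-t})=e^{-tA}\sum_{n\ge0}e^{-tn}\Big(\frac1{n+1}-\frac1{n+A}\Big)+\big(e^{t(1-A)}-1\big)\log(1-e^{-t}).$$

This tends to $\beta$ as $t\downarrow0$, since the terms of the sum are $O(n^{-2})$. Also $C'(t)=e^{-tA}/(1-e^{-t})$, by the geometric series. So the left side has derivative $f(t)-\frac12P'(t)+\frac12$, and

$$C(t)=\beta+\log(1-e^{-t})+\int_0^tf(s)\,ds-\tfrac12P(t)+\tfrac12t.$$

A shift of the variable in the integral defining $P$ gives

$$P(\zeta_2)^*NP(\zeta_1)=(e^{\zeta_2N}-1)P(\zeta_1)=P(t)+P(\zeta_2)^*-P(\zeta_1).\tag{14}$$

Substituting these two formulas proves (13). ∎

### Vertex operators

Let $M$ be a restricted $\hat{\mathfrak h}_\varphi$-module of level 1. Put

$$J^0(a,\zeta)=(P(\zeta)a)_0,\qquad J^{\gtrless}(a,\zeta)=-\sum_{m\gtrless0}\big((m+N)^{-1}e^{-\zeta(m+N)}a\big)_m.$$

Then $\partial_z(J^0+J^<+J^>)$ is the current (9), where $\partial_z=e^{-\zeta}\partial_\zeta$. By (3),

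$$[J^>(a,\zeta_1),J^<(b,\zeta_2)]=(C(t)a|b),\qquad [J^0(a,\zeta_1),J^0(b,\zeta_2)]=\big(P(\zeta_2)^*NP(\zeta_1)a\,\big|\,b\big).\tag{15}$$

Let $p=(p_0,p_1,\dots)$, where $p_0\in Q$ and $p_1,p_2,\dots$ are vectors of $\mathfrak h$ whose coordinates are formal variables. All formulas are read coefficientwise in these variables. For a function $\psi(a,\zeta)$ linear in $a$, put

$$\psi(p[\zeta])=\sum_{n\ge0}\partial_z^{(n)}\psi(p_n,\zeta),\qquad \partial_z^{(n)}=\partial_z^n/n!.$$

Thus $p[\zeta]$ is an $\mathfrak h$-valued distribution supported at $\zeta$. We write $\lambda[\zeta]$ when $p=(\lambda,0,0,\dots)$.

Such distributions can be added. Applying $\rho$ and $\rho'$ to the two arguments of $(K(\zeta_1,\zeta_2)a|b)$ gives a symmetric pairing $K(\rho,\rho')$. Define

$$\begin{aligned}\Gamma(\rho)&=e^{K(\rho,\rho)/2}\,e^{J^0(\rho)}\,e^{J^<(\rho)}\,e^{J^>(\rho)},\\ S_{p,q}(z_1-z_2)&=\exp\sum_{n,k\ge0}(p_n|q_k)\,\partial_{z_1}^{(n)}\partial_{z_2}^{(k)}\log(z_1-z_2).\end{aligned}\tag{16}$$

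From now on $\lambda=p_0$ and $\mu=q_0$. Each coefficient of $S_{p,q}(x)$ is a Laurent polynomial in $x$, and $S_{q,p}(-x)=(-1)^{(\lambda|\mu)}S_{p,q}(x)$.

**Proposition 2.** *Let $U_\lambda$ $(\lambda\in Q)$ be any operators on $\Omega$ with $[a_0,U_\lambda]=(\pi_0a|\lambda)U_\lambda$. On the part of $\mathcal D$ where $\operatorname{Re}t>0$,*

$$U_\lambda\Gamma(p[\zeta_1])\;U_\mu\Gamma(q[\zeta_2])=S_{p,q}(z_1-z_2)\,B_{\lambda,\mu}U_\lambda U_\mu\,\Gamma(p[\zeta_1]+q[\zeta_2]).\tag{17}$$

*Proof.* Put $\rho=p[\zeta_1]$ and $\rho'=q[\zeta_2]$. Recall that $e^Xe^{X'}=e^{[X,X']/2}e^{X+X'}=e^{[X,X']}e^{X'}e^X$ when $[X,X']$ is a scalar.

Move $U_\mu$ to the left of $e^{J^0(\rho)}$, merge the two zero-mode exponentials, and move $e^{J^>(\rho)}$ to the right of $e^{J^<(\rho')}$. By (15), the scalar produced is the exponential of the left side of (13), evaluated on $(\rho,\rho')$. The sum over intermediate monomials occurs in the last move, where it exponentiates $C(t)$ and its derivatives. Their terms decay geometrically, so this sum converges absolutely and locally uniformly whenever $\operatorname{Re}t>0$.

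By Lemma 1, the scalar is $B_{\lambda,\mu}S_{p,q}(z_1-z_2)e^{K(\rho,\rho')}$. By the symmetry of $K$,

$$\tfrac12K(\rho,\rho)+K(\rho,\rho')+\tfrac12K(\rho',\rho')=\tfrac12K(\rho+\rho',\rho+\rho').$$

This proves (17). ∎

We also need the vacuum entry of $\Gamma(\lambda[\zeta])$. By (12), it is $\Theta_\lambda=e^{\kappa_\lambda}\theta_\lambda$. It is the solution of

$$\Theta_\lambda'=\Theta_\lambda H_\lambda,\qquad\Theta_\lambda(0)=1,\qquad H_\lambda(\zeta)=(e^{-\zeta N}\lambda)_0+\tfrac12\big(|\pi_0\lambda|^2-|\lambda|^2\big).\tag{18}$$

Indeed, for $J=J^0(\lambda,\zeta)$ we have $(e^J)'=e^J(J'-\frac12[J,J'])$, where

$$[J,J']=(e^{-\zeta N}\pi_0\lambda|\lambda)-|\pi_0\lambda|^2,\qquad 2\kappa_\lambda'=(e^{-\zeta N}\pi_0\lambda|\lambda)-|\lambda|^2.$$

## 4. From the group to the twisted module

The coefficients of the series

$$|p\rangle=\exp\Big(\sum_{n\ge1}\frac{(p_n)_{(-n)}}n\Big)e^{\lambda}\qquad(\lambda=p_0\in Q)$$

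form a basis of $V_Q$. In this basis, the vertex algebra structure of $V_Q$ reads

$$Y_{V_Q}(|p\rangle,x)\,|q\rangle=\varepsilon(\lambda,\mu)\,S_{p,q}(x)\,|p^x+q\rangle,\qquad (p^x)_n=\sum_{j=0}^n\binom njx^{n-j}p_j.\tag{19}$$

To see this, recall the standard formula for the fields of $V_Q$ [K2, §5.4]. The field of $|p\rangle$ is $e^\lambda$ times the normally ordered exponential of

$$\sum_{j\ge0}\partial_x^{(j)}\Big((p_j)_{(0)}\log x-\sum_{k\ne0}(p_j)_{(k)}\frac{x^{-k}}k\Big).$$

For $k\ge0$, the mode $a_{(k)}$ acts on $|q\rangle$ as the scalar $(a|q_k)$. These modes produce $S_{p,q}(x)$, and the negative modes produce $p^x$.

Now let $M$ be a restricted $(\hat{\mathfrak h}_\varphi,G_\varphi)$-module of level 1. By (7), the $U_\lambda$ act on the factor $\Omega$. Define an even linear map $Y$ on $V_Q$ by

$$Y(|p\rangle,\zeta)=U_\lambda\,\Gamma(p[\zeta]).\tag{20}$$

Taking $\lambda=0$ shows that $Y(\mathbf1,\zeta)=1$ and that $Y(a,\zeta)$ is the current (9). By (5) and Proposition 2,

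$$Y(|p\rangle,\zeta_1)\,Y(|q\rangle,\zeta_2)=\varepsilon(\lambda,\mu)\,S_{p,q}(z_1-z_2)\,U_{\lambda+\mu}\,\Gamma(p[\zeta_1]+q[\zeta_2]).\tag{21}$$

**Locality.** Coefficientwise in $p$ and $q$, each entry of $\Gamma(p[\zeta_1]+q[\zeta_2])$ is $\theta_\lambda(\zeta_1)\theta_\mu(\zeta_2)$ times a polynomial in zero modes with coefficients holomorphic on $\mathcal D$. By (C4), it is holomorphic on $\mathcal D$. For the same reason, the entries of (20) and the products of two such entries are entire.

So the right side of (21) continues to $\mathcal D$, and its only pole comes from $S_{p,q}$. By (1), exchanging $(p,\zeta_1)$ with $(q,\zeta_2)$ multiplies it by $(-1)^{|\lambda|^2|\mu|^2}$. This is locality.

**The $n$-th products.** Put $x=z_1-z_2$. Taylor's formula says that $p[\zeta_1]=p^x[\zeta_2]$ as power series in $x$. Hence, by (20) and (19), the expansion of (21) at $\zeta_1=\zeta_2$ is

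$$\varepsilon(\lambda,\mu)S_{p,q}(x)\,Y(|p^x+q\rangle,\zeta_2)=Y\big(Y_{V_Q}(|p\rangle,x)|q\rangle,\zeta_2\big).$$

Comparing coefficients gives all the $n$-th product identities.

**Equivariance.** Since $e^{-2\pi i(m+N)}\pi_m=\varphi\pi_m$, the shift $\zeta\mapsto\zeta+2\pi i$ has the effect of applying $\varphi$ to the vector argument of the currents, of $J^\gtrless$ and of $H_\lambda$. So (18) gives

$$\Theta_\lambda(\zeta+2\pi i)=\Theta_\lambda(2\pi i)\,\Theta_{\varphi\lambda}(\zeta).$$

The relation $g_\lambda=1$ says that $U_\lambda\Theta_\lambda(2\pi i)=\eta(\lambda)^{-1}U_{\varphi\lambda}$. Therefore $Y(e^\lambda,\zeta+2\pi i)=Y(\varphi e^\lambda,\zeta)$.

If $v$ satisfies the equivariance axiom, so does $a_{(n)}v$. To see this, shift both variables in $Y(a,\zeta_1)Y(v,\zeta_2)$ by $2\pi i$ and expand in $z_1-z_2$. The modes $a_{(n)}$ generate $V_Q$ from the vectors $e^\lambda$, so $M$ is a $\varphi$-twisted module.

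## 5. From the twisted module to the group

Let $M$ be a $\varphi$-twisted $V_Q$-module. Put $X_\lambda(\zeta)=Y(e^\lambda,\zeta)$, let $Z_\lambda(\zeta)$ be its vacuum entry, and define $U_\lambda=Z_\lambda(0)$.

**Commutators.** Fix $a$ and $m$, and let

$$j(z_1)=Y\big(e^{\zeta_1(m+N)}\pi_ma,\zeta_1\big)=\sum_{n\in\mathbb Z}a_{m+n}z_1^{-n-1}.$$

The matrix coefficients of $j(z_1)X_\lambda(\zeta_2)$ and $X_\lambda(\zeta_2)j(z_1)$ are Laurent series in $z_1$. Their common continuation to $\mathcal D$ is therefore a single-valued function of $z_1\in\mathbb C^\times$, with its only pole at $z_2$. Since $b_{(n)}e^\lambda=\delta_{n,0}(b|\lambda)e^\lambda$ for $n\ge0$, the residue theorem gives

$$[a_m,X_\lambda(\zeta)]=\big(e^{\zeta(m+N)}\pi_ma\,\big|\,\lambda\big)X_\lambda(\zeta).\tag{22}$$

In particular, $[a_0,U_\lambda]=(\pi_0a|\lambda)U_\lambda$.

**The vacuum entry.** By (22) and (10), the vacuum entry of $Y(\lambda,\zeta_1)X_\lambda(\zeta_2)$ is

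$$z_1^{-1}\Big[(e^{-\zeta_1N}\lambda)_0+\Big(\big(f(t)-\tfrac12e^{-tN}\pi_0+\tfrac12\coth\tfrac t2\big)\lambda\,\Big|\,\lambda\Big)\Big]Z_\lambda(\zeta_2).$$

Its constant term in $z_1-z_2$ is $z_2^{-1}Z_\lambda'(\zeta_2)$, because $\lambda_{(-1)}e^\lambda=e^\lambda_{(-2)}\mathbf1$. Now $(f(0)\lambda|\lambda)=0$ by (11), and

$$\frac1{2z_1}\coth\frac t2=\frac1{z_1-z_2}-\frac1{2z_1}.$$

Hence

$$Z_\lambda'=\Big[(e^{-\zeta N}\lambda)_0-\tfrac12|\pi_0\lambda|^2-\tfrac12|\lambda|^2\Big]Z_\lambda=Z_\lambda H_\lambda,$$

where the last step uses (22) with $m=0$. By (18), $Z_\lambda=U_\lambda\Theta_\lambda$.

The relations (22) with $m\neq0$ determine a field from its vacuum entry. The negative modes reduce the column monomial to $1$, and the positive modes then reduce the row monomial to $1$. By (3), the matrix $U_\lambda\Gamma(\lambda[\zeta])$ satisfies the same relations. Thus

$$X_\lambda(\zeta)=U_\lambda\Gamma(\lambda[\zeta]).\tag{23}$$

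**The group relations.** Apply Proposition 2 to $X_\lambda(\zeta_1)X_\mu(\zeta_2)$. Take the coefficient of $(z_1-z_2)^{(\lambda|\mu)}$, and then its vacuum entry at $\zeta_2=0$. Since $e^\lambda_{(-1-(\lambda|\mu))}e^\mu=\varepsilon(\lambda,\mu)e^{\lambda+\mu}$, we obtain

$$B_{\lambda,\mu}U_\lambda U_\mu=\varepsilon(\lambda,\mu)U_{\lambda+\mu}.$$

As $U_0=1$, each $U_\lambda$ is invertible.

The series $Z_\lambda(\zeta_1)Z_\mu(\zeta_2)$ is entire by (C3). It equals $U_\lambda U_\mu\theta_\lambda(\zeta_1)\theta_\mu(\zeta_2)$ times the exponential of a polynomial, so (C4) holds.

Equivariance gives $Z_\lambda(2\pi i)=\eta(\lambda)^{-1}U_{\varphi\lambda}$. Hence the series $\theta_\lambda(2\pi i)$ sums to an operator $\tau_\lambda$, and $g_\lambda=1$. The remaining relations in (5) and (7) are the usual commutation rules for the exponentials $\theta_\lambda(\zeta)$, evaluated at $\zeta=2\pi i$. This evaluation is valid because operators are weakly continuous and an entire double series can be summed one variable at a time.

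So $M$ is a restricted $(\hat{\mathfrak h}_\varphi,G_\varphi)$-module of level 1.

Finally, $Y$ is determined by the currents and the fields (23), and $U_\lambda$ is recovered from (20) as the vacuum entry of $Y(e^\lambda,0)$. The two constructions are therefore mutually inverse, and the theorem is proved. ∎

## 6. The elements $g_\lambda$ form a central subgroup

The proof above used only the relations $g_\lambda=1$. For completeness, we check that the set $\{g_\lambda\}$ is already a central subgroup acting trivially on $\hat{\mathfrak h}_\varphi$, as the definition in [BS] requires.

Up to a scalar, $g_\lambda$ is $U_\nu\tau_\lambda$ with $\nu=(1-\varphi)\lambda$. Since $NR=(1-\varphi)\pi_0$, relations (5) and (7) show that it commutes with all modes and all $\tau_\mu$.

By (2) and the partial fraction expansion of the cotangent, $\beta^*-\beta$ equals $\pi\cot\pi A$ on $\ker\pi_0$. On $\operatorname{im}\pi_0$ it equals the power series $\pi\cot\pi N-1/N$. Hence

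$$(\beta^*-\beta)(1-\varphi)=\pi i(1+\varphi)-R.$$

As $|\nu|^2$ is even, (1) and (5) give

$$U_\nu U_\mu U_\nu^{-1}U_\mu^{-1}=e^{\pi i(\nu|\mu)+((\beta^*-\beta)\nu|\mu)}=e^{-(R\lambda|\mu)}.$$

This cancels the commutator of $\tau_\lambda$ with $U_\mu$, so $g_\lambda$ is central.

By (14), $R^*NR=R^*-R$. It follows that the elements $e^{\kappa_\lambda(2\pi i)}U_\lambda\tau_\lambda$ multiply by the same rule as the $U_\lambda$. So do the elements $\eta(\lambda)^{-1}U_{\varphi\lambda}$, by (1) and the $\varphi$-invariance of $B$. Their central ratios therefore satisfy $g_\lambda g_\mu=g_{\lambda+\mu}$.

## Appendix. Why the conventions are needed

**The relation $z=e^\zeta$.** In [BS, §2.3], fields are formal series in independent variables $z,\zeta$, taken modulo multiples of $z^c-e^{c\zeta}$. But $1-ze^{-\zeta}$ is invertible on such series, so the literal quotient is zero. Convention (C2) imposes the relation entry by entry instead.

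**Analytic locality.** The function $C'(t)$ has residue $\varphi^k$ at $t=2\pi ik$. So the scalar factor $e^{(C(t)\lambda|\mu)}$ in $X_\lambda X_\mu$ has order $(\varphi^k\lambda|\mu)$ there. If $\varphi$ has infinite order, these integers are unbounded below for suitable $\lambda,\mu$, and no power of $z_1-z_2$ clears all the poles. This is why locality is understood by analytic continuation, both here and in the proof in [BS].

**The action of $\tau_\lambda$.** Take $\varphi=1$ and $M=V_Q$. Replace $a_0$ by $a_0+(a|h)$, with $h$ outside the dual lattice. The abstract relations (5)–(7) are unaffected, but $X_\lambda$ acquires the factor $z^{(\lambda|h)}$ and equivariance fails. So $\tau_\lambda$ must act as the actual exponential.

**Local nilpotence.** In the same module, replace $a_1$ by $a_1+(a|h)$, with $h\ne0$. The group action remains compatible, and large modes still kill each vector. By the next proposition, the result is not a $V_Q$-module. The proposition also shows that the second condition in (C1) follows from the formal identities of a twisted module. For the untwisted case, compare [DLM].

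**Proposition A.** *Let $M$ be an $\hat{\mathfrak h}_\varphi$-module of level 1 in which each vector is killed by all $a_m$ with $m\gg0$. Let $X_\lambda$ $(\lambda\in Q)$ be formal series in $z$ with coefficients in $(\operatorname{End}M)[[\zeta]]$, such that the exponents of $z$ in each $X_\lambda v$ are well ordered. Assume that:*

*(a) $[a_m,X_\lambda]=z^m(e^{\zeta N}\pi_ma|\lambda)X_\lambda$;*

*(b) for some constant $b_\lambda$,*

$$(z\partial_z+\partial_\zeta-b_\lambda)X_\lambda=\sum_{m<0}z^{-m}(e^{-\zeta N}\lambda)_mX_\lambda+X_\lambda\sum_{m\ge0}z^{-m}(e^{-\zeta N}\lambda)_m;$$

*(c) each $v$ lies in the span of the coefficients of $X_{-\lambda}(z_1,\zeta_1)X_\lambda(z_2,\zeta_2)v$.*

*Then every $a_m$ with $m>0$ is locally nilpotent.*

Conditions (a)–(c) are the formal consequences of $a_{(n)}e^\lambda=\delta_{n,0}(a|\lambda)e^\lambda$ for $n\ge0$, of $Te^\lambda=\lambda_{(-1)}e^\lambda$, and of $e^{-\lambda}_{(|\lambda|^2-1)}e^\lambda=\pm\mathbf1$.

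*Proof.* For $x=a_m$ with $m>0$, let $M_x$ be the $\hat{\mathfrak h}_\varphi$-submodule of vectors killed by a power of $x$. By (a), $x^kX_\lambda u=X_\lambda(x+c(\zeta)z^m)^ku$ for a polynomial $c$. If $u\in M_x$, any fixed coefficient of the right side vanishes for large $k$, because a decreasing sequence meets a well-ordered set only finitely often. So the coefficients of $X_\lambda$ preserve $M_x$.

Replace $M$ by $M/\bigcap_xM_x$. Then no nonzero vector is killed by all positive modes, and we must show that $M=0$. Otherwise, let $W\neq0$ be the joint kernel of the modes of index greater than $m$, where $m>0$ with $\pi_m\ne0$ is chosen as small as possible. For $v\in W$, conditions (a) and (b) give

$$\sum_{n\le m}z^{-n}(e^{-\zeta N}\lambda)_nX_\lambda v=(z\partial_z+\partial_\zeta+\text{const})X_\lambda v.$$

Put $x=\lambda_m$ and work in $M/M_x$, where $x$ is injective. If $X_\lambda v$ had a nonzero lowest term $uz^s\zeta^j$ there, the coefficient of $z^{s-m}\zeta^j$ would give $xu=0$. So all coefficients of $X_\lambda v$ lie in $M_x$, and (c) gives $v\in M_x$.

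Thus the commuting operators $\lambda_m$, for $\lambda$ in a basis of $Q$, are locally nilpotent on $W$. They have a common null vector in $W$. This contradicts either the minimality of $m$ or the absence of vectors killed by all positive modes. ∎
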